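\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\SAC}{\Sigma^1_2\text{-}\mathsf{AC}_0}
\newcommand{\WO}{\mathsf{WO}}
\newcommand{\Dil}{\mathsf{Dil}}
\newcommand{\Clim}{\mathsf{Clim}}
\newcommand{\Grow}{\mathsf{Grow}}
\newcommand{\Prv}{\mathsf{Prv}}
\newcommand{\True}{\mathsf{True}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\RFN}{\mathsf{RFN}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\arity}{\operatorname{arity}}
\newcommand{\ovdash}{\vdash^{\Pi^1_2}}
\newcommand{\novdash}{\nvdash^{\Pi^1_2}}
\newcommand{\osub}{\subseteq^{\Pi^1_2}_{\Sigma^1_2}}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}

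\title[$\Sigma^1_2$-proof theory via second incompleteness]{$\Sigma^1_2$-proof theory via the second incompleteness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jeon \cite{Jeon} proved that three ways of comparing $\Sigma^1_2$-sound theories agree modulo true $\Pi^1_2$-sentences: by $\Sigma^1_2$-proof-theoretic ordinals, by $\Sigma^1_2$-consequences, and by $\Sigma^1_2$-reflection. His argument forms sums, successors and countable joins of predilators, and attaches a pseudodilator to each theory. We give a short proof that uses none of these constructions. It derives all the equivalences from G\"odel's second incompleteness theorem and one elementary dichotomy.
\end{abstract}

\maketitle

\section{Introduction}

Logicians have long observed that the theories arising in practice line up in a well-ordered hierarchy, whether one compares their consistency strength or their consequences of a fixed complexity; see \cite{Steel}. Arbitrary theories do not behave in this way. One response is to look for slightly coarser comparisons for which the observation becomes a theorem.

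\subsection{Ordinal analysis at \texorpdfstring{$\Pi^1_1$}{Pi 1 1} and \texorpdfstring{$\Sigma^1_2$}{Sigma 1 2}}
Walsh \cite{Walsh} found such comparisons at the level $\Pi^1_1$. If true $\Sigma^1_1$-sentences may be used freely, then comparing $\Pi^1_1$-consequences and comparing $\Pi^1_1$-reflection principles both amount to comparing proof-theoretic ordinals. Jeon and Walsh \cite{JeonWalsh} obtained set-theoretic analogues.

At the level $\Sigma^1_2$, the relevant ordinal is the ordinal $s^1_2(T)$ of Aguilera and Pakhomov \cite[\S 7]{AP}, which we recall in Definition~\ref{def:s}. Let us write $\RFN(T)$ for the sentence expressing that all $\Sigma^1_2$-theorems of $T$ are true.

\begin{definition}
We write $T\ovdash\phi$ if $T+\pi\vdash\phi$ for some true $\Pi^1_2$-sentence $\pi$. We write $S\osub T$ if $S\ovdash\sigma$ implies $T\ovdash\sigma$ for all $\Sigma^1_2$-sentences $\sigma$.
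\end{definition}

The subject of this paper is the main theorem of \cite{Jeon}:

\begin{theorem}[Jeon]\label{thm:main}
Let $S$ and $T$ be $\Sigma^1_2$-sound extensions of $\ACA$.
\begin{enumerate}
\item $s^1_2(S)\le s^1_2(T)$ if and only if $S\osub T$.
\item If $S$ and $T$ are arithmetically definable and $S$ extends $\SAC$, then
\[ s^1_2(S)\le s^1_2(T)\iff \SAC\ovdash\RFN(T)\to\RFN(S). \]
\item If $S$ is arithmetically definable and $T$ extends $\SAC$, then
\[ s^1_2(S)<s^1_2(T)\iff T\ovdash\RFN(S). \]
\end{enumerate}
\end{theorem}

The introduction of \cite{Jeon} states (2) and (3) for the case in which both theories are arithmetically definable extensions of $\SAC$. We have kept only the hypotheses that the proof uses.

\subsection{Trading constructions for incompleteness}
The only earlier proof of Theorem~\ref{thm:main} known to us is the one in \cite{Jeon}.\footnote{We have not seen the dissertation \cite{JeonPhD}, which concerns the same subject.} It rests on Girard's $\Pi^1_2$-completeness theorem, on G\"odel's second incompleteness theorem, and on the following further ingredients.
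\begin{itemize}
\item For (1), the sum of two predilators serves to remove a true $\Pi^1_2$-hypothesis, and a successor operation $\int D$ shows that the supremum defining $s^1_2(T)$ is not attained.
\item For (2), the relation $\ovdash$ is formalized, and the complexity of a formalized inclusion of consequences is computed.
\item For (3), countable joins of predilators are constructed. They yield a pseudodilator $\|S\|_{\Sigma^1_2}$, which is shown to have climax $s^1_2(S)$ and to express $\RFN(S)$ over $\SAC$.
\end{itemize}
Our proof keeps the two classical theorems and drops the whole list.

The starting point is a dichotomy (Lemma~\ref{lem:dichotomy}) that is read off from the definition of $s^1_2(T)$. Modulo true $\Pi^1_2$-sentences, a $\Sigma^1_2$-sentence witnessed below $s^1_2(T)$ is provable in $T$, and any other $\Sigma^1_2$-sentence implies $\RFN(T)$. The arguments for its two halves are not new: they occur as steps in \cite[\S\S 5.1--5.2]{Jeon}, which adapts \cite[\S 3]{Walsh}, part of which Walsh credits to Pakhomov. Our contribution is the observation that these two steps suffice, if they are applied in two further places. Applied to a \emph{finite fragment of $T$ itself}, the dichotomy replaces both the sum and the successor. Applied to the \emph{$\Sigma^1_2$-form of $\RFN(T)$}, it replaces the other two items.

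\subsection*{The structure of the paper}
Section~\ref{sec:prelim} fixes notation and states the classical facts we need. Section~\ref{sec:main} proves Theorem~\ref{thm:main} and deduces Jeon's theorem on reflection rank. Section~\ref{sec:final} comments on the method. Appendix~\ref{sec:girard} contains the standard proof of Girard's theorem. No result of \cite{Jeon} is assumed.

\section{Preliminaries}\label{sec:prelim}

A theory is a set of sentences of second-order arithmetic, and $T$ \emph{extends} $U$ if $T$ proves every axiom of $U$. The quantifiers $\forall^0,\exists^0$ range over numbers, and $\forall^1,\exists^1$ range over sets. We use freely that, over $\ACA$, the classes $\Pi^1_1$ and $\Pi^1_2$ are closed under $\land$, $\lor$, $\forall^0$ and $\forall^1$. In particular, $T\ovdash\phi$ is ordinary provability from $T$ together with all true $\Pi^1_2$-sentences.

The theory $\ACA$ is finitely axiomatizable \cite[Lemma VIII.1.5]{Simpson}. The theory $\SAC$ adds to it the scheme
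\[ \forall^0n\,\exists^1X\,\phi(n,X)\to\exists^1Z\,\forall^0n\,\phi(n,(Z)_n)\qquad(\phi\in\Sigma^1_2). \]

\subsection{Reflection and incompleteness}
Fix the usual partial truth predicate $\True(n)$ for $\Sigma^1_2$. It is a $\Sigma^1_2$-formula, and $\ACA\vdash\sigma\leftrightarrow\True(\gn\sigma)$ for each $\Sigma^1_2$-sentence $\sigma$. An arithmetically definable theory $T$ comes with a fixed arithmetical definition of its axioms, and hence with an arithmetical provability predicate $\Prv_T$. The auxiliary theories chosen in our proofs carry their obvious definitions. We put
\[ \RFN(T)\equiv\forall^0n\in\Sigma^1_2\,[\Prv_T(n)\to\True(n)], \]
where $n$ ranges over codes of $\Sigma^1_2$-sentences. A theory, definable or not, is \emph{$\Sigma^1_2$-sound} if it proves no false $\Sigma^1_2$-sentence.

By G\"odel's second incompleteness theorem, no consistent finitely axiomatized extension $U$ of $\ACA$ proves $\Con(U)$. The following consequence is known. The argument comes from \cite{TowsnerWalsh}, where it was suggested by a referee; see also \cite[\S 2.1]{Jeon} and \cite[\S 2]{SuzukiYokoyama}.

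\begin{lemma}\label{lem:godel}
If $T$ is an arithmetically definable $\Sigma^1_2$-sound extension of $\ACA$, then $T\novdash\RFN(T)$.
\end{lemma}
\begin{proof}
Otherwise $\tau+\pi\vdash\RFN(T)$, where $\pi$ is a true $\Pi^1_2$-sentence and $\tau$ is a theorem of $T$ that implies $\ACA$. The sentence
\[ \pi\land\forall^0n\,[\Prv_\tau(n)\to\Prv_T(n)] \]
is true and $\Pi^1_2$, so over $\ACA$ it is equivalent to $\lnot\sigma$ for a false $\Sigma^1_2$-sentence $\sigma$. Since $T\nvdash\sigma$, the theory $U=\tau+\lnot\sigma$ is consistent. Now $U$ proves $\RFN(T)$ and $\lnot\True(\gn\sigma)$, hence $\lnot\Prv_T(\gn\sigma)$, and hence $\lnot\Prv_\tau(\gn\sigma)$. The last sentence is equivalent to $\Con(U)$, contrary to G\"odel's theorem.
\end{proof}

\subsection{Predilators and the ordinal \texorpdfstring{$s^1_2$}{s 1 2}}
We view Girard's predilators \cite{Girard} as denotation systems. A \emph{predilator} $D$ consists of a set of terms $t$, each with a finite arity, and a rule that linearly orders the set
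\[ D(\alpha)=\{t(a)\mid a\subseteq\alpha,\ |a|=\arity(t)\} \]
for each linear order $\alpha$. The comparison of $s(a)$ with $t(b)$ must depend only on $s$, $t$ and the isomorphism type of $(a\cup b;<,a,b)$. Moreover, $t(a)\le t(b)$ must hold when the increasing enumeration of $a$ is pointwise at most that of $b$. By the first requirement, an embedding $f\colon\alpha\to\beta$ induces the embedding $t(a)\mapsto t(f[a])$ of $D(\alpha)$ into $D(\beta)$.

A predilator is \emph{recursive} if its terms, arities and rule are, and it then enters formulas through an index. Writing $\WO(\alpha)$ for the $\Pi^1_1$-formula ``$\alpha$ is a well-order'', we obtain the $\Pi^1_2$-formula
\[ \Dil(D)\equiv\forall^1\alpha\,[\WO(\alpha)\to\WO(D(\alpha))]. \]

\begin{theorem}[Girard; see \cite{Catlow} and Appendix~\ref{sec:girard}]\label{thm:girard}
There is a primitive recursive sequence $\langle D_n\mid n\in\bbN\rangle$ of indices such that $\ACA$ proves: for all $n$, $D_n$ is a recursive predilator and $\True(n)\leftrightarrow\lnot\Dil(D_n)$.
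\end{theorem}

In particular, every $\Sigma^1_2$-sentence is equivalent over $\ACA$ to $\lnot\Dil(D)$ for some recursive predilator $D$.

\begin{definition}\label{def:s}
The \emph{climax} $\Clim(D)$ of a predilator $D$ is the least ordinal $\alpha$ for which $D(\alpha)$ is ill-founded, or $\infty$ if there is none. For a $\Sigma^1_2$-sound extension $T$ of $\ACA$, let\footnote{One may also demand that $T$ prove $D$ to be a predilator. The proofs below apply to this variant without change.}
\[ s^1_2(T)=\sup\{\Clim(D)\mid D\text{ is a recursive predilator and }T\vdash\lnot\Dil(D)\}. \]
\end{definition}

By soundness, $s^1_2(T)$ is an ordinal. Clearly $s^1_2(U)\le s^1_2(T)$ when $T$ extends $U$. As in \cite[\S 4]{Jeon}, we compare climaxes by the formula
\[ \Grow(D,E)\equiv\forall^1\alpha\,[\WO(\alpha)\land\WO(D(\alpha))\to\WO(E(\alpha))], \]
which is $\Pi^1_2$ in the indices of $D$ and $E$. It has two properties:
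\begin{itemize}
\item[(G1)] $\Grow(D,E)$ and $\lnot\Dil(E)$ logically imply $\lnot\Dil(D)$.
\item[(G2)] If $\Clim(D)\le\Clim(E)$, then $\Grow(D,E)$ is true.
\end{itemize}
For (G2), let $\alpha$ be a well-order with $E(\alpha)$ ill-founded. Its order type is at least $\Clim(E)\ge\Clim(D)$, so the ill-founded order $D(\Clim(D))$ embeds into $D(\alpha)$.

\section{\texorpdfstring{$s^1_2$}{s 1 2}, consequences, and reflection}\label{sec:main}

Throughout this section, $S$ and $T$ are $\Sigma^1_2$-sound extensions of $\ACA$, and $D$, $E$, $R$ are recursive predilators.

\subsection{The dichotomy}

\begin{lemma}\label{lem:dichotomy}\leavevmode
\begin{itemize}
\item[(a)] If $\Clim(D)<s^1_2(T)$, then $T\ovdash\lnot\Dil(D)$.
\item[(b)] If $s^1_2(T)\le\Clim(D)$ and $T$ is arithmetically definable, then
\[ \ACA\ovdash\lnot\Dil(D)\to\RFN(T). \]
\end{itemize}
\end{lemma}
\begin{proof}
(a) Choose $E$ with $T\vdash\lnot\Dil(E)$ and $\Clim(D)<\Clim(E)$. Then $\Grow(D,E)$ is true by (G2), and $T+\Grow(D,E)\vdash\lnot\Dil(D)$ by (G1).

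(b) If $n$ codes a $\Sigma^1_2$-theorem of $T$, then $T\vdash\lnot\Dil(D_n)$ by Theorem~\ref{thm:girard}, so $\Clim(D_n)\le s^1_2(T)\le\Clim(D)$. By (G2), the $\Pi^1_2$-sentence
\[ \pi\equiv\forall^0n\in\Sigma^1_2\,[\Prv_T(n)\to\Grow(D_n,D)] \]
is therefore true. Now reason in $\ACA+\pi+\lnot\Dil(D)$. If $n\in\Sigma^1_2$ and $\Prv_T(n)$, then $\lnot\Dil(D_n)$ by (G1), and so $\True(n)$. Thus $\RFN(T)$ holds.
\end{proof}

\subsection{The first equivalence}
Incompleteness for a finite fragment of $T$ turns part (b) of the lemma into the converse of part (a).

\begin{proposition}\label{prop:cut}
$T\ovdash\lnot\Dil(D)$ if and only if $\Clim(D)<s^1_2(T)$.
\end{proposition}
\begin{proof}
One direction is Lemma~\ref{lem:dichotomy}(a). For the other, suppose $T\ovdash\lnot\Dil(D)$. Choose a finite $U\subseteq T$ that extends $\ACA$ and satisfies $U\ovdash\lnot\Dil(D)$. If $s^1_2(U)\le\Clim(D)$, then Lemma~\ref{lem:dichotomy}(b) gives $U\ovdash\RFN(U)$, which Lemma~\ref{lem:godel} forbids. Hence $\Clim(D)<s^1_2(U)\le s^1_2(T)$.
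\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Every $\Sigma^1_2$-sentence is equivalent over $\ACA$ to some $\lnot\Dil(D)$, so $s^1_2(S)\le s^1_2(T)$ implies $S\osub T$ by Proposition~\ref{prop:cut}. If instead $s^1_2(T)<s^1_2(S)$, choose $D$ with $S\vdash\lnot\Dil(D)$ and $s^1_2(T)<\Clim(D)$. The same proposition gives $T\novdash\lnot\Dil(D)$, so $S\osub T$ fails.
\end{proof}

\subsection{The second equivalence and the strict comparison}
We prove the forward implications of (2) and (3) first. Each of them then yields the converse of the other.

\begin{proposition}\label{prop:forward}
Let $S$ be arithmetically definable.
\begin{itemize}
\item[(a)] If $s^1_2(S)<s^1_2(T)$, then $T\ovdash\RFN(S)$.
\item[(b)] If $s^1_2(S)\le s^1_2(T)$ and $T$ is arithmetically definable, then
\[ \SAC\ovdash\RFN(T)\to\RFN(S). \]
\end{itemize}
\end{proposition}
\begin{proof}
(a) Choose $D$ with $T\vdash\lnot\Dil(D)$ and $s^1_2(S)<\Clim(D)$, and apply Lemma~\ref{lem:dichotomy}(b) to $S$.

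(b) Write $\True(n)$ as $\exists^1X\,\psi(n,X)$ with $\psi\in\Pi^1_1$. The $\Sigma^1_2$-sentence
\[ \rho\equiv\exists^1Z\,\forall^0n\in\Sigma^1_2\,[\Prv_T(n)\to\psi(n,(Z)_n)] \]
satisfies $\ACA\vdash\rho\to\RFN(T)$ and $\SAC\vdash\RFN(T)\to\rho$. Choose $R$ with $\ACA\vdash\rho\leftrightarrow\lnot\Dil(R)$. By Lemma~\ref{lem:godel} we have $T\novdash\lnot\Dil(R)$, so Lemma~\ref{lem:dichotomy}(a) gives
\[ \Clim(R)\ge s^1_2(T)\ge s^1_2(S). \]
Now Lemma~\ref{lem:dichotomy}(b), applied to $S$, gives $\ACA\ovdash\rho\to\RFN(S)$. Combine this with $\SAC\vdash\RFN(T)\to\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) and (3)]
Only the implications from right to left remain.

(2) Suppose $\SAC\ovdash\RFN(T)\to\RFN(S)$. If $s^1_2(T)<s^1_2(S)$, then $S\ovdash\RFN(T)$ by Proposition~\ref{prop:forward}(a). As $S$ extends $\SAC$, we get $S\ovdash\RFN(S)$, contradicting Lemma~\ref{lem:godel}.

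(3) Suppose $T\ovdash\RFN(S)$. Then $U\ovdash\RFN(S)$ for a theory $U$ consisting of $\SAC$ and finitely many axioms of $T$. If $s^1_2(U)\le s^1_2(S)$, then $U\ovdash\RFN(S)\to\RFN(U)$ by Proposition~\ref{prop:forward}(b). We get $U\ovdash\RFN(U)$, again contradicting Lemma~\ref{lem:godel}. Hence $s^1_2(S)<s^1_2(U)\le s^1_2(T)$.
\end{proof}

\subsection{Reflection rank}
For $\Sigma^1_2$-sound r.e.\ extensions of $\SAC$, let $S\prec T$ mean $T\ovdash\RFN(S)$. The rank function of $\prec$ is the $\Sigma^1_2$-version of the robust reflection rank of Pakhomov and Walsh \cite{PakhomovWalsh}. The other result announced in the introduction of \cite{Jeon} now follows at once.

\begin{corollary}[Jeon]
The relation $\prec$ is well-founded, and $s^1_2(S)\le s^1_2(T)$ if and only if $\rank_\prec(S)\le\rank_\prec(T)$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}(3), $S\prec T$ is equivalent to $s^1_2(S)<s^1_2(T)$. So $\prec$ is well-founded, and a theory with a smaller ordinal has a smaller rank. Theories with the same ordinal have the same $\prec$-predecessors, and hence the same rank.
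\end{proof}

\section{Concluding remarks}\label{sec:final}

Section~\ref{sec:main} never looks inside a predilator. It uses only Theorem~\ref{thm:girard} and the existence of a $\Pi^1_2$-formula satisfying (G1) and (G2). Such a formula is a stage comparison, of the kind familiar from the prewellordering property in descriptive set theory \cite[\S 4B]{Moschovakis}. Thus Theorem~\ref{thm:main} does not depend on any operation on predilators.

The two facts for which \cite{Jeon} builds sums and successors can be recovered afterwards from Proposition~\ref{prop:cut}. If $\pi$ is a true $\Pi^1_2$-sentence and $T+\pi\vdash\lnot\Dil(D)$, then $\Clim(D)<s^1_2(T)$. Hence $s^1_2(T+\pi)=s^1_2(T)$, and the supremum defining $s^1_2(T)$ is not attained.

\appendix

\section{Completeness of dilators}\label{sec:girard}

To keep the paper self-contained, we include the standard proof of Girard's theorem, which puts the Kleene--Brouwer order on a Shoenfield tree. Nothing in this appendix is new. Recall that, for finite sequences over a linear order, $u$ precedes $v$ in the Kleene--Brouwer order if $u$ properly extends $v$, or if $u$ has the smaller entry at the first place where they differ.

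\begin{proof}[Proof of Theorem~\ref{thm:girard}]
We work in $\ACA$, and we write $X[m]$ for the initial segment of length $m$ of a sequence or of the characteristic function of a set. Kleene's normal form theorem \cite[Lemma V.1.4]{Simpson} provides a bounded formula $\theta$ with
\[ \True(n)\leftrightarrow\exists^1X\,\lnot\exists^1 g\,\forall^0m\,\theta(n,X[m],g[m]), \]
where $g$ ranges over functions from $\bbN$ to $\bbN$. Let $L_{n,X}$ be the Kleene--Brouwer order on the tree $\{u\in\bbN^{<\omega}\mid\forall m\le|u|\ \theta(n,X[m],u[m])\}$. A tree on $\bbN$ has no infinite branch exactly when its Kleene--Brouwer order is a well-order \cite[Lemma V.1.3]{Simpson}. Therefore
\[ \True(n)\leftrightarrow\exists^1X\,\WO(L_{n,X}). \]
Identify finite sequences with their codes, chosen so that $|u|\le u$. Then the restriction of $L_{n,X}$ to the numbers below $k$ is primitive recursively computable from $n$ and $x=X[k]$. We denote this finite order by $L_{n,x}$.

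For a linear order $\alpha$, let $D_n(\alpha)$ be the tree of all finite sequences $\langle(x_i,a_i)\mid i<k\rangle$ over $\{0,1\}\times\alpha$ such that $a_i<_\alpha a_j$ whenever $i$ precedes $j$ in $L_{n,x}$, where $x=\langle x_i\mid i<k\rangle$. Order $\{0,1\}\times\alpha$ lexicographically, and give $D_n(\alpha)$ the Kleene--Brouwer order.

To present $D_n$ as a predilator, write a node as $t(a)$, where $a=\{a_i\mid i<k\}$ and $t$ is the sequence obtained by replacing each $a_i$ with its position in $a$. Membership in the tree and the comparison of two nodes depend only on the first coordinates and on the relative order of the second coordinates, and both are decidable uniformly in $n$. If $a$ is pointwise at most $b$, then $t(a)$ and $t(b)$ have the same length and $t(a)$ is entrywise at most $t(b)$, so $t(a)\le t(b)$. Thus $D_n$ is a recursive predilator, with an index primitive recursive in $n$.

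An infinite branch of $D_n(\alpha)$ amounts to a set $X$ together with a map $\bbN\to\alpha$ that is order-preserving on $L_{n,X}$. Suppose $\True(n)$, and choose $X$ with $\WO(L_{n,X})$. Let $\alpha=L_{n,X}+1$. The map that fixes the field of $L_{n,X}$ and sends every other number to the top of $\alpha$ gives a branch of $D_n(\alpha)$. Its initial segments form a descending sequence, so $\lnot\Dil(D_n)$.

Conversely, suppose that $\alpha$ is a well-order and $c_0>c_1>\cdots$ in $D_n(\alpha)$. The initial segments of the $c_j$ form an infinite subtree. It is finitely branching: for a node $u$, the entries $c_j(|u|)$ of those $c_j$ that properly extend $u$ form a non-increasing sequence in the well-order $\{0,1\}\times\alpha$, so they take finitely many values. K\"onig's lemma, which is provable in $\ACA$ \cite[Theorem III.7.2]{Simpson}, gives an infinite branch. Hence some $L_{n,X}$ embeds into $\alpha$ and is a well-order, and $\True(n)$ follows.
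\end{proof}

\end{document}
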